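\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title{Entropy profiles, erasure codes and prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. Buzzi and L. Zambotti showed that systems with nearly maximal neural
complexity have a \emph{threshold}: most subsystems above a certain size
almost determine the whole. They asked which \emph{entropy profiles} occur
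over an alphabet with $d$ letters.

We determine how sharp such a threshold can be, and find that the answer is
\emph{arithmetic}. When a code with $d^K$ words is decoded from $K+j$ random
coordinates, with $j$ tending to infinity not too fast, the least possible
error probability is asymptotic to $d^{-j-1}$ if $d$ is a prime power and to
$d^{-j}/2$ otherwise. The same dichotomy holds for the residual entropy of
arbitrary systems. We also show that every function allowed by Shannon's
inequalities is within two bits of an entropy profile.

The main idea is that, in any nearly optimal system, the configurations
compatible with a typical observation form a \emph{matroid} in the limit.
Unless $d$ is a prime power, this matroid has no circuits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Entropy profiles and their threshold}
A {\bf system} is a family $X=(X_1,\dots,X_N)$ of random variables with values
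in $V:=\{0,\dots,d-1\}$, where $d\ge2$. Its (unnormalized) {\bf entropy
profile} is
\[
h_X(k):=\binom Nk^{-1}\sum_{|S|=k}\HH(X_S),\qquad X_S:=(X_i)_{i\in S},
\qquad 0\le k\le N.
\]
Shannon's inequalities imply that $h_X$ is {\bf admissible}: it vanishes at
$0$, and its increments are non-increasing and belong to $[0,\log d]$.

The neural complexity of Tononi, Sporns and Edelman \cite{TSE} is a linear
functional of $h_X$. So are its generalizations, the intricacies, which Buzzi
and Zambotti maximized to leading order in \cite{BZ}. They did so by building
systems whose profile is within $o(N)$ of the \emph{ideal profile}
$\min(k,K)\log d$. They also proved that the ideal profile itself cannot occur
when $K$ and $N-K$ are both large \cite[Lemma 3.8]{BZ}, and posed the problem
of describing the set of all profiles. For unbounded alphabets, Chen, He,
Jiang and Wang \cite{CHJW} showed that the closure of this set is cut out by
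Shannon's inequalities.

For a fixed alphabet, the obstruction to the ideal profile is measured by the
{\bf residual entropy}
\[
e_X(k):=\HH(X)-h_X(k)=\binom Nk^{-1}\sum_{|S|=k}\HH(X\,|\,X_S).
\]
Minimizing it is a basic problem about erasure codes. A {\bf code} is a set
$C\subset V^N$, which we identify with the uniform law on it. If a codeword is
observed on a uniformly random set $S$ of $k$ coordinates, the best decoder
fails with probability
\[
\err(C,k):=1-\E|C_S|/|C|,
\]
where $C_S$ is the projection of $C$ on $V^S$.

Suppose that $|C|=d^K$ and $k=K+j$. It is classical that a random code has
error at most $d^{-j}/2$. A random linear code over a field with $d$ elements
has error at most $d^{-j-1}$; see \cite{Chan,LPC} for precise estimates on
these ensembles. The standard converse for arbitrary codes
\cite{FOK,PPV} is a comparison with the ideal profile, and it gives no positive
bound when $j\ge0$. On the memoryless erasure channel above the critical rate,
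it determines the optimal error up to a constant factor \cite{AW}.

Linear codes thus gain a factor $d/2$ over random codes, but they need a
field. Can a code with six or ten letters obtain any part of this gain? We
show that it cannot.

\subsection{Main Results}
The integer $d$ is fixed throughout, and we set
\[
s:=\begin{cases}d&\text{if $d$ is a prime power,}\\ 2&\text{otherwise.}\end{cases}
\]
The positive integers $j$, $K$ and $N>K$ depend on an index $n\to\infty$,
usually omitted, in such a way that
\begin{equation}\label{regime}
j\to\infty,\qquad \frac jK\to0,\qquad \frac{j^2}{N-K}\to0.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{regime}.
\begin{enumerate}
\item Over all codes $C\subset V^N$ with $d^K$ words,
\[
\min_C\ \err(C,K+j)=\Bigl(\frac1s+o(1)\Bigr)d^{-j}.
\]
\item Over all systems $X$ with $\HH(X)\ge K\log d$,
\[
\min_X\ e_X(K+j)=\Bigl(\frac{\log s}{s-1}+o(1)\Bigr)d^{-j}.
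\]
\end{enumerate}
\end{theorem}

\begin{rem}
The upper bounds come from the two classical ensembles, and the new statements
are the lower bounds. They assume no linearity or symmetry, and the code or
system may depend on $j$. Point (2) is a sharp non-Shannon constraint on
entropy profiles. Its constant is $(\log 256)/255$ for $d=256$, but it is
$\log2$ for $d=255$.
\end{rem}

When $d$ is not a prime power, every good code imitates a random one. Choose
$S$ uniformly among the $k$-sets and $y$ uniformly in $V^S$. Let $Z_k$ be the
number of codewords whose projection on $S$ is $y$.

\begin{theorem}\label{thm:poisson}
Assume \eqref{regime} and that $d$ is not a prime power. Consider codes with
$d^K$ words such that $\limsup d^j\err(C,K+j)\le b<\infty$. There are a
subsequence and a random variable $\Lambda\ge0$, with $\E\Lambda=1$ and
$\E\Lambda^2\le2b$, such that for every $i\in\Z$ the law of $Z_{K+i}$
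converges to the mixed Poisson law with parameter $\Lambda d^{-i}$.

In particular, for asymptotically optimal codes the limit is the Poisson law
with parameter $d^{-i}$.
\end{theorem}

The dichotomy is also visible on the memoryless channel that erases each
letter with probability $\epsilon\in\,]0,1[$. Set
\[
\pi_k:=\binom Nk(1-\epsilon)^k\epsilon^{N-k},\qquad
R_c:=\frac{1-\epsilon}{1-\epsilon+d\epsilon}.
\]
The number $R_c$ is the critical rate of this channel, in base $d$.

\begin{cor}\label{cor:channel}
If $K/N\to R_c$ and $(K-R_cN)/\sqrt N\to+\infty$, then the least block error
probability of a code with $d^K$ words on this channel is
\[
\Bigl(\frac1s+o(1)\Bigr)\sum_{k=0}^N\pi_k\min(1,d^{K-k}).
\]
\end{cor}

Our last result shows that all non-Shannon constraints on profiles are
confined to a bounded scale. It solves the problem of \cite{BZ} up to an error
that depends on neither $N$ nor $d$.

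\begin{theorem}\label{thm:profile}
For all $d\ge2$, $N\ge1$ and every admissible function $g$, there is a system
$X$ with
\[
\max_{0\le k\le N}|h_X(k)-g(k)|\le\log4.
\]
\end{theorem}

\begin{rem}
For fixed $d$, the error cannot be replaced by $o(1)$. To see this, take the
ideal profile with $N=2K$, and apply Theorem \ref{thm:main}(2) with $K-1$ in
place of $K$ and $j$ growing slowly.
\end{rem}

\begin{rem}
Buzzi and Zambotti also asked for a duality and a change of alphabet that
respect intricacies. Both exist up to a bounded error: apply Theorem
\ref{thm:profile} to
\[
k\mapsto k\log d-h_X(N)+h_X(N-k)\qquad\text{and}\qquad
k\mapsto\frac{\log d'}{\log d}\,h_X(k).
\]
The first function gives a system with complementary entropy and the same
intricacies. The second gives a system over $d'$ letters with rescaled entropy
and intricacies. In both cases the errors are at most $3\log4$.
\end{rem}

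\subsection{Strategy of Proof and Organization of the paper}
In section 2 we show that revealing one more coordinate cannot, asymptotically,
divide the error by more than $d$. An assumption at size $K+j$ therefore
controls the system at every size $K+i$ with $i$ fixed.

Section 3 is the core of the paper. We take a limit of the finite sets of
configurations compatible with $K+i$ random letters. A set $A$ of such
configurations survives one more letter with probability $d^{-r(A)}$, and we
prove that $r$ is the rank function of a matroid. The characteristic
polynomials of all its minors are non-negative at $d$. If $d$ is not a prime
power, this excludes large projective geometries. The Growth Rate Theorem of
Geelen, Kung and Whittle \cite{GKW} then forces the matroid to be free.

Matroids are known to arise from systems whose entropies are \emph{exact}
multiples of $\log d$ \cite{BD,SA}, and the probabilistic reading of the
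characteristic polynomial goes back to Crapo and Rota \cite{CR}. Our matroid
lives on the configurations instead of the coordinates, and it is produced by
approximate optimality alone.

Section 4 contains the random constructions. The one for Theorem
\ref{thm:profile} adapts the familiar method of random binning; compare
\cite{VV}. In section 5 we prove the remaining results. An Appendix states the
facts that we use from the literature.

\subsection{Further questions}
We do not determine the optimal error for \emph{fixed} $j$, and so we do not
obtain the second term in the maximal neural complexity. For $j=0$, products
of linear codes have small error when all the maximal prime powers dividing
$d$ are large and there are few of them. Is the optimal error bounded below,
as $K$ and $N-K$ tend to infinity, uniformly over $d\equiv2\pmod4$? This would
be a version for long codes of Euler's (false) conjecture on orthogonal Latin
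squares.

It would also be interesting to know whether the dichotomy persists when $j$
is much larger than $\sqrt{N-K}$.

\section{Ambiguity}

\subsection{Definition}
Let $X$ have law $\mu$. Let $\sigma$ be an independent uniform permutation of
$\{1,\dots,N\}$, and put $S_k:=\{\sigma(1),\dots,\sigma(k)\}$. We set
\[
P_k:=\mu\{y: y_{S_k}=X_{S_k}\},\qquad W_k:=\frac{P_k}{\mu(X)}-1,
\]
and call $W_k$ the {\bf ambiguity}. For a code, it is the number of wrong
codewords compatible with the observation. It is non-increasing in $k$, and
\[
e_X(k)=\E\log(1+W_k),\qquad \err(C,k)=\E\frac{W_k}{1+W_k}.
\]
A word on $S_k$ has $d^m$ extensions to $S_{k+m}$. Summing over them gives
\begin{equation}\label{ratio}
\E\left(P_k/P_{k+m}\right)\le d^m.
\end{equation}

\begin{definition}
A {\bf cost} is a concave non-decreasing function $\varphi$ on $[0,\infty[$
such that $\varphi(0)=0$ and, for some constant $c_\varphi$,
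$0<\varphi(w)\le c_\varphi w/(1+w)$ for all $w>0$.
\end{definition}

The functions $w/(1+w)$ and $\min(\log(1+w),M)$, with $M>0$, are costs.

\subsection{The fastest possible decay}

\begin{lemma}\label{lem:decay}
Let $k$, $m\ge1$ and $N>k$ depend on $n$, with $m/k\to0$ and
$m^2/(N-k)\to0$. For every cost $\varphi$, uniformly over all systems,
\[
d^m\,\E\varphi(W_{k+m})\ge\E\varphi(W_k)-o(1).
\]
\end{lemma}

\begin{proof}
Choose integers $u\le k$ with $m/u\to0$ and $u^2/(N-k)\to0$. Put
$\delta:=(mu)^{-1/2}$, so that $\delta m\to0$ and $\delta u\to\infty$.

Let $a(y)$ be the number of coordinates at which $y$ and $X$ agree. Given $X$
and $S_t$, a word $y$ that agrees with $X$ on $S_t$ also agrees at
$\sigma(t+1)$ with probability $(a(y)-t)/(N-t)$. Call $y$ \emph{distant} if
\[
a(y)\le k+(1-\delta)(N-k)/d,
\]
and let $P'_k$ be the contribution of the distant words to $P_k$.

We first show that this contribution is negligible. A distant word that agrees
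with $X$ on $S_{k-u}$ agrees on $S_k$ with conditional probability at most
\[
\Bigl(\frac{1-\delta}d+\frac u{N-k}\Bigr)^u\le\eta\,d^{-u},\qquad
\eta:=\exp\Bigl(-\delta u+\frac{du^2}{N-k}\Bigr)\to0.
\]
Hence $\E(P'_k/P_{k-u})\le\eta d^{-u}$. Since $P'_k\le P_k$, the
Cauchy--Schwarz inequality and \eqref{ratio} give
\begin{equation}\label{distant}
\E\frac{P'_k}{P_k}\le\E\sqrt{\frac{P'_k}{P_{k-u}}\cdot\frac{P_{k-u}}{P_k}}
\le\sqrt\eta.
\end{equation}

A word that is not distant and agrees with $X$ on $S_k$ agrees on $S_{k+m}$
with conditional probability at least
\[
\Bigl(\frac{1-\delta}d-\frac m{N-k}\Bigr)^m=(1-o(1))\,d^{-m}.
\]
Therefore
\[
d^m\,\E(W_{k+m}\,|\,X,S_k)\ge(1-o(1))\Bigl(W_k-(1+W_k)\frac{P'_k}{P_k}\Bigr).
\]
By concavity, $\varphi(W_{k+m})\ge W_{k+m}\,\varphi(W_k)/W_k$ when $W_k>0$. It
follows that
\[
d^m\,\E\varphi(W_{k+m})\ge(1-o(1))\Bigl(\E\varphi(W_k)-c_\varphi\,
\E\frac{P'_k}{P_k}\Bigr).
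\]
As $\varphi$ is bounded, \eqref{distant} concludes the proof.
\end{proof}

The next two lemmas are needed only for systems that are not codes. The first
is a crude version of Theorem \ref{thm:main}(2).

\begin{lemma}\label{lem:crude}
Assume \eqref{regime}. The following holds for $n$ large and all integers
$u\ge1$. If every atom of $\mu$ has mass at most $d^{-K-u}$, then
\[
d^je_X(K+j)\ge\frac{u\,d^v}{13\,d\,v},\qquad v:=\min(u,j).
\]
\end{lemma}

\begin{proof}
If $u>j$, then $e_X(K+j)\ge(u-j)\log d\ge u\log2/(2j)$, which suffices.

If $u\le j$, put $k:=K+u-1$. With probability at least $1/4$ we have
$P_k>\frac34d^{-k}$, and then $1+W_k>\frac34d\ge\frac32$. Thus
$\E\varphi(W_k)\ge1/12$ for the cost $\varphi(w)=w/(1+w)\le\log(1+w)$. Apply
Lemma \ref{lem:decay} with $m=j-u+1$. It holds for every choice of $u\le j$ as
a function of $n$, so its error term is uniform in $u$.
\end{proof}

\begin{lemma}\label{lem:tight}
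Assume \eqref{regime}, that $\HH(X)\ge K\log d$, and that $d^je_X(K+j)$ is
bounded. Along a subsequence, the variables
\[
T_n:=-\log\mu(X)-K\log d
\]
converge in law to an integrable variable $T$ with $\E T\ge0$.
\end{lemma}

\begin{proof}
Let $b$ be a bound for $d^je_X(K+j)$. For $m\ge1$, let $p_m$ be the
probability of the event $D_m:=\{2m\le T_n/\log d<2m+2\}$. Conditioning
reduces entropy, so
\[
e_X(K+j)\ge\sum_mp_m\,e_{X|D_m}(K+j).
\]
If $p_m\ge d^{-m}$, the atoms of the law of $X$ given $D_m$ have mass at most
$d^{-K-m}$. Lemma \ref{lem:crude} therefore gives, for $n$ large,
\[
\sum_{m\ge L}mp_m\le\sum_{m\ge L}md^{-m}+13\,d\,b\sup_{v\ge\min(L,j)}vd^{-v}.
\]
Hence $(T_n^+)$ is uniformly integrable. Since $\E T_n\ge0$, the sequence
$\E T_n^-$ is bounded and $(T_n)$ is tight. Along a convergent subsequence,
Fatou's lemma applied to $T_n^-$ gives the claim.
\end{proof}

\section{The limit of nearly optimal systems}

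Throughout this section we assume \eqref{regime}. We fix a cost $\varphi$ and
a sequence of systems such that
\begin{equation}\label{hyp}
\limsup d^j\,\E\varphi(W_{K+j})\le b<\infty.
\end{equation}
We also fix $L\ge0$ and put $I:=[e^{-L},e^L]$.

\subsection{Sieves}

\begin{definition}
A {\bf sieve} is a finite ordered set $\Omega$, with weights $w:\Omega\to I$
and a probability measure $\nu$ on $V^\Omega$. Its random {\bf block} is
\[
B:=\{x\in\Omega:\xi(x)=a\},
\]
where $\xi$ has law $\nu$ and $a$ is independent and uniform on $V$. For
$A\subset\Omega$ we write $\theta(A):=\bbP(A\subset B)$. A {\bf step} replaces
the sieve by its restriction to $B$.
\end{definition}

Thus $\theta(\{x\})=1/d$ for every $x$. Performing $m$ steps amounts to
restricting the sieve to the intersection of $m$ independent blocks, and it
does not change $\theta$ on the surviving sets. Up to isomorphism, the sieves
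of a given cardinality form a compact metric space. We give the set of all
sieves the disjoint union topology. The law of the result of a step then
depends continuously on the sieve.

For $A\subset\Omega$, write $w(A):=\sum_{x\in A}w(x)$ and
\[
\Psi(A):=\sum_{x\in A}w(x)\,\varphi\Bigl(\frac{w(A\setminus\{x\})}{w(x)}\Bigr).
\]

We now attach sieves to the $n$-th system. Put $w(x):=d^K\mu(x)$ and
$C:=\{x\in V^N:w(x)\in I\}$. Let $a_1,a_2,\dots$ be independent uniform
letters, independent of $\sigma$. For $i\in\Z$ and $n$ large, set
\[
\Omega^n_i:=\{x\in C: x_{\sigma(t)}=a_t\text{ for all }t\le K+i\}.
\]
We order this set lexicographically. Its measure $\nu$ is the empirical law of
the unused coordinates, that is, of the maps $x\mapsto x_{\sigma(t)}$ with
$t>K+i$.

\begin{prop}\label{prop:limit}
Along a subsequence, $d^{-K}\sum_{x\in C}\delta_{w(x)}$ converges weakly to a
finite measure $\rho$ on $I$, and each $\Omega_i^n$ converges in law to a
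random sieve $\Omega_i$. For all $i\in\Z$:
\begin{enumerate}
\item a step applied to $\Omega_i$ gives a sieve with the law of $\Omega_{i+1}$;
\item $\E\sum_{x\in\Omega_i}f(w(x))=d^{-i}\int f\,d\rho$ for every continuous $f$;
\item $\E\Psi(\Omega_i)\le b\,d^{-2i}$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $|C|\le e^Ld^K$, and each $x\in C$ belongs to $\Omega^n_i$ with
probability $d^{-K-i}$. Hence $\E|\Omega_i^n|\le e^Ld^{-i}$. This gives
tightness, and a diagonal argument gives the subsequence.

The sieve $\Omega^n_{i+1}$ is obtained from $\Omega^n_i$ by a step, followed by
a change of $\nu$ of total variation $O(1/(N-K))$. This proves (1).

On the event $\{x\in\Omega_i^n\}$, which is independent of $\sigma$, the set
$\Omega^n_i$ consists of the words of $C$ that agree with $x$ on $S_{K+i}$.
For every non-decreasing $F\ge0$, we therefore have
\begin{equation}\label{plant}
\E\sum_{x\in\Omega^n_i}w(x)\,F\Bigl(\frac{w(\Omega^n_i\setminus\{x\})}{w(x)}\Bigr)
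\le d^{-i}\,\E F(W_{K+i}).
\end{equation}
Lemma \ref{lem:decay}, with $k=K+i$ and $m=j-i$, and \eqref{hyp} give
\begin{equation}\label{window}
\limsup\E\varphi(W_{K+i})\le b\,d^{-i}.
\end{equation}
Since $\Psi$ is continuous and non-negative, (3) follows from \eqref{plant}
with $F=\varphi$.

For (2), it suffices to show that $|\Omega^n_i|$ is uniformly integrable. For
$i'>i$, the bounds \eqref{window} and \eqref{ratio} give
\begin{align*}
\bbP(1+W_{K+i}>2M)&\le\bbP(W_{K+i'}>1)+\bbP(P_{K+i}/P_{K+i'}>M)\\
&\le\frac{b\,d^{-i'}+o(1)}{\varphi(1)}+\frac{d^{i'-i}}M.
\end{align*}
So $W_{K+i}$ is tight. Taking $F=\mathbf 1_{[M,\infty[}$ in \eqref{plant}, we get
\[
\E\bigl(|\Omega^n_i|\,;\ |\Omega^n_i|>1+e^{2L}M\bigr)\le
e^Ld^{-i}\,\bbP(W_{K+i}\ge M),
\]
which is the required uniform integrability.
\end{proof}

From now on we work only with the limit sieves. By (2) and Markov's
inequality, there is for each $i$ a constant $c_i$ such that
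\begin{equation}\label{size}
\bbP(|\Omega_{i-J}|>Md^J)\le c_i/M\qquad\text{for all }J\ge0,\ M>0.
\end{equation}

\subsection{The matroid of a limit sieve}
We first show that distinct points survive pairwise independently.

\begin{lemma}\label{lem:pairs}
Almost surely, $\theta(\{x,y\})=d^{-2}$ for all distinct $x,y\in\Omega_i$.
\end{lemma}

\begin{proof}
Let $\theta_*$ be the largest value of $\theta$ on a pair in $\Omega_i$, with
$\theta_*:=0$ if there is no pair. On sieves with at least two points, $\Psi$
is bounded below by a positive constant. Proposition \ref{prop:limit}(3) gives
\[
\E\theta_*^m\le\bbP(|\Omega_{i+m}|\ge2)=O(d^{-2m}),\qquad m\to\infty.
\]
Hence $\theta_*\le d^{-2}$ almost surely.

For the reverse inequality, fix $\eta\in\,]0,1[$ and obtain $\Omega_i$ from
$\Omega_{i-J}$ by $J$ steps. By \eqref{size} and a union bound, the probability
that $\Omega_i$ contains a pair with $\theta\le(1-\eta)d^{-2}$ is at most
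$c_i/M+M^2(1-\eta)^J$. Let $J\to\infty$ and then $M\to\infty$.
\end{proof}

The variables $\mathbf 1_{\{z\in B\}}-1/d$, for $z\in\Omega_i$, are therefore
orthogonal. Their $L^2$ norms are at most $1$. Bessel's inequality, applied to
$\mathbf 1_{\{A\subset B\}}$, gives
\begin{equation}\label{bessel}
\sum_{z\in\Omega_i}\bigl(\theta(A\cup\{z\})-\theta(A)/d\bigr)^2\le1
\qquad\text{for all }A\subset\Omega_i.
\end{equation}
So only boundedly many points are appreciably correlated with a given set $A$.
The next lemma shows that such a point can never be separated from $A$. If it
could, the separation might have happened at any earlier step, and there would
be too many such points.

\begin{lemma}\label{lem:dichotomy}
Almost surely, for all $A\subset\Omega_i$ and $z\in\Omega_i$,
\[
\theta(A\cup\{z\})\in\{\theta(A),\ \theta(A)/d\}.
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$. Call $(A,z)$ \emph{bad} if $\theta(A\cup\{z\})$ is at distance
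at least $\eta$ from both $\theta(A)$ and $\theta(A)/d$. Suppose that
$\Omega_i$ contains a bad pair with probability $p>0$. Choose $M$ such that
$\bbP(|\Omega_{i+1}|>M)\le p\eta/2$.

Let $B_1,\dots,B_J$ be conditionally independent blocks of
$\Omega:=\Omega_{i+1-J}$, and put $\Omega':=B_1\cap\dots\cap B_J$. For
$1\le t\le J$, let $G_t$ be the event that $|\Omega'|\le M$ and that there is
a bad pair $(A,z)$ with
\[
A\subset\Omega',\qquad z\notin B_t,\qquad z\in B_u\ \text{ for all }u\ne t.
\]

The sieve $B_1\cap\dots\cap B_{J-1}$ has the law of $\Omega_i$. If it contains
a bad pair $(A,z)$, then $B_J$ contains $A$ but not $z$ with probability
$\theta(A)-\theta(A\cup\{z\})\ge\eta$. Hence $\bbP(G_J)\ge p\eta/2$. The blocks
are exchangeable, so $\bbP(G_t)\ge p\eta/2$ for every $t$.

On the other hand, the points $z$ that witness $G_t$ for different values of
$t$ are distinct. If $|\Omega'|\le M$, there are at most $2^M$ choices for
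$A$. By \eqref{bessel} in $\Omega$, each of them forms a bad pair with at most
$\eta^{-2}$ points. Thus at most $2^M\eta^{-2}$ of the events $G_t$ can occur
together, and
\[
Jp\eta/2\le2^M\eta^{-2}.
\]
This is false for large $J$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

Let $\cM_d$ be the class of matroids all of whose minors $M'$ satisfy
$\chi_{M'}(d)\ge0$, where $\chi$ is the characteristic polynomial. This class
is minor-closed. A {\bf line} is a flat of rank two.

\begin{prop}\label{prop:matroid}
Almost surely, $\theta(A)=d^{-r(A)}$ for all $A\subset\Omega_i$, where $r$ is
the rank function of a simple matroid in $\cM_d$. Its lines have at most $d$
points.
\end{prop}

\begin{proof}
Define $r$ by this formula. Then $r(\emptyset)=0$, and by Lemma
\ref{lem:dichotomy} adding a point increases $r$ by $0$ or $1$. The equality
$r(A\cup\{z\})=r(A)$ means that $z\in B$ almost surely on $\{A\subset B\}$. If
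it holds for $y$ and for $z$, then $r(A\cup\{y,z\})=r(A)$. These are the rank
axioms of a matroid, which we call $M$. It is simple by Lemma \ref{lem:pairs}.

For disjoint $A,E\subset\Omega_i$, inclusion--exclusion gives
\begin{align*}
0\le\bbP(A\subset B,\ B\cap E=\emptyset)
&=\sum_{F\subset E}(-1)^{|F|}d^{-r(A\cup F)}\\
&=d^{-r(A\cup E)}\,\chi_{(M/A)|E}(d).
\end{align*}
Every minor has the form $(M/A)|E$, so $M\in\cM_d$.

Finally, let $\ell$ be a line. A block that contains two points of $\ell$
almost surely contains $\ell$. Hence $\nu$-almost every $\xi$ is either
constant or injective on $\ell$. It is constant with probability
$d\,\theta(\ell)=1/d<1$. So some map $\ell\to V$ is injective.
\end{proof}

\subsection{No circuits without a field}
In this subsection, $d$ is not a prime power.

\begin{lemma}\label{lem:quadratic}
There is a constant $\alpha$ such that every simple matroid of rank $t$ in
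$\cM_d$ has at most $\alpha t^2$ elements.
\end{lemma}

\begin{proof}
We use \eqref{charpoly}. First, $\chi_{U_{2,d+2}}(d)=-(d-1)<0$. Next, let $q$
be a prime power. Since $d$ is not a power of $q$, there is $t\ge2$ with
$q^{t-2}<d<q^{t-1}$. The product
\[
\chi_{\mathrm{PG}(t-1,q)}(d)=\prod_{u=0}^{t-1}(d-q^u)
\]
has exactly one negative factor and no zero factor. So $\cM_d$ omits a simple
matroid of rank two and, for each $q$, a matroid representable over
$\mathbb F_q$. Theorem \ref{thm:gkw} applies.
\end{proof}

\begin{lemma}\label{lem:few}
Fix $m\ge2$. A simple matroid in $\cM_d$ with $v$ elements has $o(v^m)$
circuits of size $m+1$, uniformly as $v\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:quadratic}, the closure of $t$ points has at most
$\alpha t^2$ elements. Suppose that, for some $\gamma>0$ and arbitrarily large
$v$, there are such matroids with at least $\gamma v^m$ circuits of size $m+1$.

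Assume first that $m\ge3$. Call an $m$-set \emph{good} if it is contained in a
circuit of size $m+1$. Each good set lies in at most $\alpha m^2$ of these
circuits. Hence a proportion at least $\gamma':=\gamma/(\alpha m^2)$ of all
$m$-sets are good. Fix $t$ such that
\[
\frac{\gamma'}2\binom tm>\alpha t^2.
\]
A uniformly random $t$-set is independent with probability $1-O(1/v)$, because
closures have bounded size. On average it has at least $\gamma'\binom tm$ good
subsets. For large $v$, there is therefore an independent $t$-set $A$ with more
than $\alpha t^2$ good subsets.

Each of these subsets is completed to a circuit by a point $z\notin A$ in the
closure of $A$. Different subsets give different points, since $A\cup\{z\}$
contains only one circuit. The closure of $A$ thus has more than $\alpha t^2$
elements, a contradiction.

Now let $m=2$. By the Cauchy--Schwarz inequality, there are at least
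$\gamma^2v^3$ triples formed by a point $z$ and two circuits $\{z,x,y\}$ and
$\{z,x',y'\}$. In only $O(v^2)$ of them do the two circuits span the same
line. In all the others, $\{x,y,x',y'\}$ is a circuit: it has rank three, and
no three of its points are collinear. Its closure contains $z$, so each circuit
of size four arises from $O(1)$ triples. The number of circuits of size four is
then at least a constant times $v^3$. This contradicts the case $m=3$.
\end{proof}

\begin{prop}\label{prop:free}
If $d$ is not a prime power, then almost surely the matroid of $\Omega_i$ has
no circuits. Equivalently, the events $\{x\in B\}$, for $x\in\Omega_i$, are
independent.
\end{prop}

\begin{proof}
Fix $m\ge2$, and let $\Gamma_J$ be the number of circuits of size $m+1$ in
$\Omega_{i-J}$. Each has rank $m$, so it survives $J$ steps with probability
$d^{-mJ}$. On the event $\{|\Omega_{i-J}|\le Md^J\}$, Lemma \ref{lem:few} gives
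$\Gamma_J=o(d^{mJ})$, uniformly as $J\to\infty$. By \eqref{size}, the
probability that $\Omega_i$ contains a circuit of size $m+1$ is at most
$c_i/M+o(1)$. Let $J\to\infty$ and then $M\to\infty$.

A simple matroid has no smaller circuits. Hence $\theta(A)=d^{-|A|}$ for all $A$.
\end{proof}

\section{Random constructions}

\subsection{Random codes}
We recall the classical upper bound in the form that we need.

\begin{prop}\label{prop:upper}
For $1\le K\le N$, there is a random code with $d^K$ words with the following
property. For every $k\le N$ and every concave $\varphi\ge0$ with
$\varphi(0)=0$, averaging also over the code,
\[
\E\varphi(W_k)\le\frac{\varphi(s-1)}{s-1}\,d^{K-k}.
\]
\end{prop}

\begin{proof}
If $d$ is a prime power, take a uniformly random $K$-dimensional subspace of
$\mathbb F_d^N$. Otherwise take a uniformly random subset of $V^N$ with $d^K$
elements. In both cases
\[
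\E W_k=(d^K-1)\frac{d^{N-k}-1}{d^N-1}\le d^{K-k}.
\]
Moreover $W_k=0$ or $W_k\ge s-1$, so
$\varphi(W_k)\le W_k\,\varphi(s-1)/(s-1)$.
\end{proof}

\subsection{Systems with a prescribed profile}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
Since $g$ is admissible, there is a law $(p_t)_{0\le t\le N}$ with
\[
\sum_{t>k}p_t=\frac{g(k+1)-g(k)}{\log d},\qquad0\le k<N.
\]
Split each positive mass $p_t$ into $\lceil p_td^t\rceil$ equal atoms, which
we say have \emph{level} $t$. An atom $a$ of level $t$ has mass
$m(a)\le d^{-t}$. Let $A$ be a random atom chosen according to these masses,
and let $J$ be its level. Then
\[
g(k)=\E\min(J,k)\log d.
\]
We assign a word $x(a)\in V^N$ to each atom and put $X:=x(A)$.

The upper bound holds for any assignment. For $|S|=k$ and $y\in V^S$, set
\[
Q(y):=d^{-k}+\sum_{a:\ x(a)_S=y}d^{-\operatorname{level}(a)}.
\]
The total mass of $Q$ is at most $1+\sum_t(p_t+d^{-t})\le4$, and
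$Q(X_S)\ge d^{-\min(J,k)}$. Gibbs' inequality gives
\[
\HH(X_S)\le-\E\log Q(X_S)+\log4\le g(k)+\log4.
\]

For the lower bound, choose the words independently and uniformly. Given $A$
and $\sigma$, the sequence
\[
M_k:=d^k\sum_{a\ne A}m(a)\,\mathbf 1_{\{x(a)_{S_k}=x(A)_{S_k}\}},
\qquad0\le k\le N,
\]
is a non-negative martingale with $M_0\le1$. By the maximal inequality,
$M^*:=\max_kM_k$ satisfies $\bbP(M^*>u)\le\min(1,1/u)$. Hence
\[
\E\log(1+M^*)\le\int_0^\infty\frac{\min(1,1/u)}{1+u}\,du=\log4.
\]
Fix an assignment for which this bound holds with the expectation taken over
$A$ and $\sigma$ only. For every $k$,
\[
P_k\le d^{-J}+d^{-k}M_k\le d^{-\min(J,k)}(1+M^*).
\]
Therefore $h_X(k)=-\E\log P_k\ge g(k)-\log4$.
\end{proof}

\section{Results for codes and for arbitrary systems}

The upper bounds in Theorem \ref{thm:main} follow from Proposition
\ref{prop:upper}, with $\varphi(w)=w/(1+w)$ and $\varphi(w)=\log(1+w)$. The
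lower bounds rest on the following summary of section 3.

\begin{lemma}\label{lem:lines}
In the setting of section 3, for every $J\ge0$, the lines of $\Omega_{-J}$
almost surely have at most $s$ points, and
\[
d^{-2J}\,\E\sum_{\ell\text{ line of }\Omega_{-J}}\Psi(\ell)\le b.
\]
\end{lemma}

\begin{proof}
The first claim follows from Propositions \ref{prop:matroid} and
\ref{prop:free}. For the second, condition on $\Omega_{-J}$ and let $\ell$ be
one of its lines. Adding a point outside $\ell$ gives a set of rank three. So
the set of survivors of $m$ steps is exactly $\ell$ with probability at least
$d^{-2m}-|\Omega_{-J}|\,d^{-3m}$. By Fatou's lemma and Proposition
\ref{prop:limit}(3),
\[
\E\sum_\ell\Psi(\ell)\le\liminf_{m\to\infty}d^{2m}\,\E\Psi(\Omega_{m-J})
\le b\,d^{2J}.\qedhere
\]
\end{proof}

\subsection{Codes}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Take any sequence of codes with $d^K$ words, and let
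$b:=\liminf d^j\err(C,K+j)$. We may assume that $b$ is finite and, passing to a
subsequence, that it is a limit. Apply section 3 with $\varphi(w)=w/(1+w)$ and
$L=0$. All weights are equal to $1$, and $\rho=\delta_1$. For every line,
\[
\Psi(\ell)=|\ell|-1\ge\frac{|\ell|(|\ell|-1)}s.
\]
Every pair of points lies on exactly one line. Put
$\Lambda_J:=d^{-J}|\Omega_{-J}|$. Proposition \ref{prop:limit}(2) and Lemma
\ref{lem:lines} give
\begin{equation}\label{moments}
\E\Lambda_J=1,\qquad \E\Lambda_J^2-d^{-J}\le sb.
\end{equation}
Since $\E\Lambda_J^2\ge1$, letting $J\to\infty$ gives $b\ge1/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson}]
Apply section 3 with the same $\varphi$ and $L$. Then $Z_{K+i}$ has the law of
$|\Omega_i^n|$, and \eqref{moments} holds with $s=2$. Let $\Lambda$ be a limit
point in law of $(\Lambda_J)$. It satisfies $\E\Lambda=1$ and
$\E\Lambda^2\le2b$.

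By Proposition \ref{prop:free}, for every $J\ge-i$ the law of $|\Omega_i|$ is
the mixture of binomial laws with parameters $(d^J\Lambda_J,\,d^{-J-i})$.
Letting $J\to\infty$ gives the mixed Poisson law.

If $b=1/2$, then $\Lambda=1$. As this argument applies to every subsequence,
the whole sequence converges in that case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:channel}]
The block error probability of $C$ is $\sum_k\pi_k\err(C,k)$. Write
\[
\beta:=\frac{\pi_{K+1}}{\pi_K}=\frac{(N-K)(1-\epsilon)}{(K+1)\epsilon}
=d(1-\eta).
\]
The hypotheses imply $\eta\to0$ and $\eta\sqrt N\to+\infty$. By log-concavity,
$\pi_{K+j}\le\pi_K\beta^j$ for all $j\in\Z$. The two sides are asymptotically
equal, uniformly when $0\le j=o(\sqrt N)$.

Choose $u$ with $\eta u\to\infty$ and $u/\sqrt N\to0$. Then
\[
U:=\sum_j\pi_{K+j}\min(1,d^{-j})\sim\pi_K/\eta,
\]
and the terms outside the range $\eta^{-1/2}\le j\le u$ contribute $o(U)$.
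Theorem \ref{thm:main}(1) holds uniformly in this range, because it applies to
every choice of $j$ in it. This gives the lower bound.

By Proposition \ref{prop:upper}, some code has block error probability at most
$\sum_j\pi_{K+j}\min(1,d^{-j}/s)\sim U/s$.
\end{proof}

\subsection{Arbitrary systems}
For $a,a'>0$, set
\begin{equation}\label{phi}
\begin{split}
\phi(a,a')&:=(a+a')\log(a+a')-a\log a-a'\log a'\\
&\phantom{:}=\int_0^\infty(1-e^{-ta})(1-e^{-ta'})\frac{dt}{t^2}.
\end{split}
\end{equation}
The two expressions agree because both vanish on the axes and have mixed
derivative $1/(a+a')$. The function $\phi$ is homogeneous of degree one, and
$\phi(1,1)=2\log2$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Take systems with $\HH(X)\ge K\log d$. Passing to a subsequence, we may assume
that $d^je_X(K+j)\to b<\infty$ and that $T_n\to T$ as in Lemma
\ref{lem:tight}. Choose $L>0$ with $\bbP(|T|=L)=0$, and apply section 3 with
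\[
\varphi(w):=\min\bigl(\log(1+w),\,\log(1+de^{2L})\bigr).
\]
Since $w(X)=e^{-T_n}$, the measure $\rho$ is given by
\[
\int f\,d\rho=\E\bigl(e^Tf(e^{-T})\,;\ |T|\le L\bigr).
\]

A line has at most $s\le d$ points, so the truncation in $\varphi$ is inactive
on it. The function $t\mapsto(\log t)/(t-1)$ is decreasing, and Theorem
\ref{thm:bc} therefore gives
\[
\Psi(\ell)=\sum_{x\in\ell}w(x)\log\frac{w(\ell)}{w(x)}
\ge\kappa\sum_{\{x,y\}\subset\ell}\phi(w(x),w(y)),\qquad
\kappa:=\frac{\log s}{(s-1)\log2}.
\]
Here the last sum is over unordered pairs of distinct points. Summing over the
lines and using \eqref{phi}, we obtain
\[
\sum_\ell\Psi(\ell)\ge\frac\kappa2\int_0^\infty
\Bigl(\sum_{x\in\Omega_{-J}}(1-e^{-tw(x)})\Bigr)^2\frac{dt}{t^2}
-\kappa\,w(\Omega_{-J})\log2.
\]
Take expectations, and use Jensen's inequality, Proposition
\ref{prop:limit}(2) and Lemma \ref{lem:lines}. Let $J\to\infty$, and then let
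$L\to\infty$ by monotone convergence. This yields
\[
b\ge\frac\kappa2\int_0^\infty f(t)^2\,\frac{dt}{t^2},\qquad
f(t):=\E\Bigl(e^T\bigl(1-\exp(-te^{-T})\bigr)\Bigr).
\]

It remains to show that the integral is smallest when $T=0$. Put
$f_0(t):=1-e^{-t}$. From $f^2\ge2ff_0-f_0^2$ and \eqref{phi},
\[
\int_0^\infty f(t)^2\,\frac{dt}{t^2}\ge2\,\E\phi(1,e^T)-\phi(1,1).
\]
The function $u\mapsto\phi(1,e^u)$ has derivative $e^u\log(1+e^{-u})$, which
is positive and increasing. Since $\E T\ge0$, Jensen's inequality gives
$\E\phi(1,e^T)\ge\phi(1,1)$. Therefore
\[
b\ge\frac\kappa2\,\phi(1,1)=\frac{\log s}{s-1}.\qedhere
\]
\end{proof}

\appendix

\section{Matroids and an entropy inequality}

\subsection{Matroids}
We follow the terminology of \cite{Oxley}. A matroid on a finite set $E$ can
be defined by an integer-valued rank function $r$ satisfying three axioms:
\begin{itemize}
\item $r(\emptyset)=0$;
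\item $r(A)\le r(A\cup\{z\})\le r(A)+1$;
\item if $r(A\cup\{y\})=r(A\cup\{z\})=r(A)$, then $r(A\cup\{y,z\})=r(A)$.
\end{itemize}
A set $A$ is \emph{independent} if $r(A)=|A|$, and a \emph{circuit} is a
minimal dependent set. The matroid is \emph{simple} if all sets with at most
two elements are independent. The \emph{closure} of $A$ consists of the points
$z$ with $r(A\cup\{z\})=r(A)$, and a \emph{flat} is a set equal to its closure.
For disjoint $A,E'\subset E$, the \emph{minor} $(M/A)|E'$ is the matroid on
$E'$ with rank function $F\mapsto r(A\cup F)-r(A)$.

The \emph{characteristic polynomial} is
$\chi_M(\lambda):=\sum_{F\subset E}(-1)^{|F|}\lambda^{r(E)-r(F)}$. For the line
with $v\ge2$ points and the projective geometry of rank $t$ over
$\mathbb F_q$,
\begin{equation}\label{charpoly}
\chi_{U_{2,v}}(\lambda)=(\lambda-1)(\lambda-v+1),\qquad
\chi_{\mathrm{PG}(t-1,q)}(\lambda)=\prod_{u=0}^{t-1}(\lambda-q^u).
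\end{equation}

We use the following part of the Growth Rate Theorem \cite{GKW}, whose proof
builds on \cite{GK}.

\begin{theorem}[Geelen, Kung, Whittle]\label{thm:gkw}
Let $\cM$ be a class of matroids closed under minors and isomorphism. At least
one of the following holds:
\begin{enumerate}
\item there is $\alpha$ such that every simple matroid of rank $t$ in $\cM$
has at most $\alpha t^2$ elements;
\item for some prime power $q$, $\cM$ contains all matroids representable over
$\mathbb F_q$;
\item $\cM$ contains all simple matroids of rank two.
\end{enumerate}
\end{theorem}

\subsection{Entropy of pairs}
The next statement is \cite[Theorem 1.1]{BC} for blocks of size two. It is
needed only in Theorem \ref{thm:main}(2), and only when $d>2$ is a prime power.

\begin{theorem}[Bristiel, Caputo]\label{thm:bc}
Let $t\ge2$, let $a_1,\dots,a_t>0$, and put $\Sigma:=a_1+\dots+a_t$. With
$\phi$ as in \eqref{phi},
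\[
\sum_{u<v}\phi(a_u,a_v)\le\frac{(t-1)\log2}{\log t}\,
\sum_ua_u\log\frac\Sigma{a_u}.
\]
\end{theorem}

In \cite{BC} the inequality is written with relative entropies, as
\[
\frac{(t-1)\log2}{\log t}\sum_ua_u\log\frac{ta_u}\Sigma\le
\sum_{u<v}\bigl((a_u+a_v)\log2-\phi(a_u,a_v)\bigr).
\]
Subtracting both sides from $(t-1)\Sigma\log2$ gives the form above.

\begin{thebibliography}{99}

\bibitem{AW} Y. Altu\u g and A. B. Wagner, \emph{On exact asymptotics of the
error probability in channel coding: symmetric channels}, arXiv:1908.11419.

\bibitem{BD} E. F. Brickell and D. M. Davenport, \emph{On the classification
of ideal secret sharing schemes}, J. Cryptology {\bf 4} (1991), 123--134.

\bibitem{BC} A. Bristiel and P. Caputo, \emph{Entropy inequalities for random
walks and permutations}, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 60}
(2024); arXiv:2109.06009.

\bibitem{BZ} J. Buzzi and L. Zambotti, \emph{Approximate maximizers of
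intricacy functionals}, Probab. Theory Related Fields {\bf 153} (2012),
421--440.

\bibitem{Chan} C. H. Chan, \emph{Decoding error probability of the random code
ensemble over the erasure channel}, arXiv:2609.04688.

\bibitem{CHJW} Q. Chen, C. He, L. Jiang and Q. Wang, \emph{Average entropy
functions}, arXiv:0904.1907.

\bibitem{CR} H. H. Crapo and G.-C. Rota, \emph{On the foundations of
combinatorial theory: combinatorial geometries}, MIT Press, 1970.

\bibitem{FOK} S. Fashandi, S. Oveis Gharan and A. K. Khandani, \emph{Optimal
coding for the erasure channel with arbitrary alphabet size}, arXiv:0805.4440.

\bibitem{GK} J. Geelen and K. Kabell, \emph{Projective geometries in dense
matroids}, J. Combin. Theory Ser. B {\bf 99} (2009), 1--8.

\bibitem{GKW} J. Geelen, J. P. S. Kung and G. Whittle, \emph{Growth rates of
minor-closed classes of matroids}, J. Combin. Theory Ser. B {\bf 99} (2009),
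420--427.

\bibitem{LPC} G. Liva, E. Paolini and M. Chiani, \emph{Performance versus
overhead for fountain codes over $\mathbb F_q$}, IEEE Commun. Lett. {\bf 14}
(2010), 178--180.

\bibitem{Oxley} J. G. Oxley, \emph{Matroid theory}, Oxford University Press,
1992.

\bibitem{PPV} Y. Polyanskiy, H. V. Poor and S. Verd\'u, \emph{Channel coding
rate in the finite blocklength regime}, IEEE Trans. Inform. Theory {\bf 56}
(2010), 2307--2359.

\bibitem{SA} J. Simonis and A. Ashikhmin, \emph{Almost affine codes}, Des.
Codes Cryptogr. {\bf 14} (1998), 179--197.

\bibitem{TSE} G. Tononi, O. Sporns and G. M. Edelman, \emph{A measure for
brain complexity: relating functional segregation and integration in the
nervous system}, Proc. Natl. Acad. Sci. USA {\bf 91} (1994), 5033--5037.

\bibitem{VV} S. Vembu and S. Verd\'u, \emph{Generating random bits from an
arbitrary source: fundamental limits}, IEEE Trans. Inform. Theory {\bf 41}
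(1995), 1322--1332.

\end{thebibliography}

\end{document}
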